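\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Composition factors and GK-dimension]{Composition factors and the Gelfand-Kirillov dimension of pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a pointed Hopf algebra and write $\gr H=R\#kG$. Zhuang proved that $\GK R+\GK kG=\GK\gr H=\GK H$ when $R$ is finitely generated, and gave bounds that require only $\dim R(1)<\infty$. We reprove both statements by counting the composition factors of the powers of a right coideal. Free Hopf algebras are not needed, and the comparison of $H$ with $\gr H$ no longer depends on Gromov's theorem.
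\end{abstract}

\maketitle

\section{Introduction}

Infinite-dimensional pointed Hopf algebras are usually studied through their associated graded Hopf algebras \cite{AS,BG,AHV}. It is therefore important to know when this passage preserves the Gelfand-Kirillov dimension (GK-dimension).

Let $H$ be a pointed Hopf algebra with group of group-like elements $G$. Its coradical filtration $\{H_n\}$ gives a graded Hopf algebra $\gr H=R\#kG$, where $R=\bigoplus_i R(i)$ is a graded subalgebra with $R(0)=k$. The general comparison theorem for filtered algebras \cite[Proposition 6.6]{KL} asks that the $H_n$ be finite-dimensional, so it does not apply when $G$ is infinite. The following result of Zhuang \cite[Theorems 1.1 and 5.4]{Z2} covers every $G$.

\begin{theorem}[Theorem \ref{main}]\label{intro}
If $R$ is a finitely generated algebra, then
\[\GK R+\GK kG=\GK\gr H=\GK H.\]
\end{theorem}

We give a short proof of this theorem, together with the bounds that Zhuang obtains under the weaker hypothesis $\dim R(1)<\infty$. The results of \cite{Z2} on connected Hopf algebras are not treated here.

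The original proof uses Takeuchi's free Hopf algebras \cite{T} to control the group-like elements in the powers of a subcoalgebra. It also determines the coradical filtration of a quotient coalgebra of $H$, using a freeness result of Radford and the fact that $R$ is coradically graded. Brown and Gilmartin call the proof ``surprisingly delicate'' \cite[\S5]{BG}. It is still the reference given in \cite[Theorem 18]{AHV}, and we know of no other proof.

We replace these steps by one application of the Jordan--H\"older theorem. Let $V\subset H_N$ be a finite-dimensional right coideal, with composition factors among the $kg$, $g\in S$. Since $V^n$ is a \emph{quotient} of $V^{\otimes n}$, only the $kg$ with $g\in S^n$ can occur in it. Since $V^n$ is a \emph{subcomodule} of $H_{nN}$, each of them occurs at most $\sum_{i\le nN}\dim R(i)$ times. Multiplying these two bounds gives the estimate on which the theorem rests (Proposition \ref{key}). The same count works whenever the coradical is a Hopf subalgebra (Proposition \ref{chevalley}).

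The form of the estimate is taken from \cite{Z2}. The idea of reading growth from tensor powers of comodules comes from work on cosemisimple Hopf algebras \cite{BV,DPR}; the closest statement is \cite[Lemma 2.5]{CWW}. The first equality in Theorem \ref{intro} is proved by the method of \cite[Lemma 5.5]{Z1} and, as there, it uses Gromov's theorem. In \cite{Z2} the second equality inherits this dependence. Here it does not (Remark \ref{growth}).

\section{Preliminaries}\label{pre}

The base field $k$ is arbitrary, and comodules are right comodules. For a subspace $V$ of an algebra $A$, let $V^n$ be the span of the products of $n$ elements of $V$. Then
\[\GK A=\sup_V\,\varlimsup_{n\to\infty}\log_n\dim V^n,\]
where $V$ runs over the finite-dimensional subspaces containing $1$, or over any cofinal family of them. Call a finite subset $S$ of a group $G$ \textbf{symmetric} if $1\in S=S^{-1}$. If $S^n$ denotes the set of products of $n$ elements of $S$, then $\GK kG=\sup_S\varlimsup\log_n|S^n|$, with $S$ symmetric. We need one fact about groups.

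\begin{theorem}[Gromov \cite{Gr}, Bass \cite{Ba}, Guivarc'h \cite{Gu}]\label{gromov}
If $S$ is symmetric and $\varlimsup\log_n|S^n|<\infty$, then $|S^n|$ lies between two positive multiples of $n^d$ for some integer $d\ge0$. In particular, $\lim\log_n|S^n|$ exists.
\end{theorem}

Until Section \ref{last}, $H$ is a pointed Hopf algebra and $G=G(H)$. Thus $H_0=kG$, and the simple $H$-comodules are the pairwise non-isomorphic one-dimensional comodules $kg$, $g\in G$. The coradical filtration is defined by $H_{-1}=0$ and
\begin{equation}\label{wedge}
H_n=\Delta^{-1}(H_0\otimes H+H\otimes H_{n-1})\qquad(n\ge1).
\end{equation}
We use the following textbook facts \cite[5.1.1, 5.2.2, 5.2.8]{Mo}. Every finite-dimensional subspace of $H$ lies in a finite-dimensional right coideal (that is, a subcomodule of $H$), and in some $H_N$. Moreover,
\[\Delta(H_n)\subset\sum_{i=0}^nH_i\otimes H_{n-i},\qquad H_iH_j\subset H_{i+j},\]
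and $\gr H=\bigoplus_iH_i/H_{i-1}$ is a graded Hopf algebra.

Let $\psi:\gr H\to H_0$ be the projection onto degree zero. Put
\[\rho=(\id\otimes\psi)\Delta,\qquad R=\{x\in\gr H\mid\rho(x)=x\otimes1\}.\]
The coaction $\rho$ is an algebra map and preserves degrees, so $R$ is a graded subalgebra with $R(0)=k$. We write $R_{\le m}=\bigoplus_{i\le m}R(i)$.

For a subspace $U\subset H$, the subspace
\[\gr U=\bigoplus_i\,(U\cap H_i)/(U\cap H_{i-1})\subset\gr H\]
has the same dimension as $U$. Let $X\ni1$ be a finite-dimensional graded subspace of $\gr H$, and let $V\subset H$ be spanned by lifts of a homogeneous basis of $X$. Then $X^n\subset\gr(V^n)$, so $\dim X^n\le\dim V^n$. This gives the familiar inequality \cite[Lemma 6.5]{KL}
\begin{equation}\label{easy}
\GK\gr H\le\GK H.
\end{equation}

\section{Composition factors of right coideals}

The first lemma is the elementary part of Radford's decomposition $\gr H=R\#kG$ \cite{R}, and it is the only part we use.

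\begin{lemma}\label{layers}
For all $i\ge0$ and $g\in G$ we have $gR(i)=R(i)g$, and
\[H_i/H_{i-1}=\bigoplus_{g\in G}R(i)g.\]
As an $H$-comodule, $R(i)g$ is a direct sum of $\dim R(i)$ copies of $kg$.
\end{lemma}

\begin{proof}
Since $\Delta(H_i)\subset H_i\otimes H_0+H_{i-1}\otimes H$, the coaction that $\Delta$ induces on $H_i/H_{i-1}$ is $\rho$. Like any $kG$-comodule, $H_i/H_{i-1}$ is the direct sum of the subspaces $E_g=\{x\mid\rho(x)=x\otimes g\}$, and $E_1=R(i)$. As $\rho$ is multiplicative and $\rho(g)=g\otimes g$, multiplication by $g$ on either side maps $E_1$ bijectively onto $E_g$.
\end{proof}

\begin{proposition}\label{key}
Let $V\subset H_N$ be a finite-dimensional right coideal. Let $S\subset G$ be a finite set containing every $g$ such that $kg$ is a composition factor of $V$. Then for all $n\ge1$,
\[\dim V^n\le\dim R_{\le nN}\cdot|S^n|.\]
\end{proposition}

\begin{proof}
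Tensoring composition series shows that the composition factors of the comodule $V^{\otimes n}$ have the form
\[kg_1\otimes\cdots\otimes kg_n\cong k\,g_1\cdots g_n,\qquad g_1,\dots,g_n\in S.\]
Multiplication $V^{\otimes n}\to H$ is a comodule map, because $\Delta$ is an algebra map. Its image $U=V^n$ is therefore a right coideal whose composition factors are among the $kg$ with $g\in S^n$.

Each $(U\cap H_i)/(U\cap H_{i-1})$ is a subquotient of $U$ and a subcomodule of $H_i/H_{i-1}$. By Lemma \ref{layers} it is the direct sum of its intersections with the $R(i)g$, and these intersections vanish for $g\notin S^n$. Since $U\subset H_{nN}$, we obtain
\[\gr U\subset\bigoplus_{g\in S^n}R_{\le nN}\,g.\]
Now take dimensions.
\end{proof}

\section{GK-dimensions of $R$, $\gr H$ and $H$}

Let $H_0^+=H_0\cap\ker\epsilon$, and let $\pi_H:H\to H/HH_0^+$ be the quotient map. The next lemma records two known facts, with direct proofs. They serve only to recover the more detailed statement \cite[Theorem 5.4]{Z2}. Theorem \ref{intro} does not need them, since a finitely generated $R$ obviously has finite-dimensional homogeneous components.

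\begin{lemma}\label{aux}
The following hold.
\begin{enumerate}
\item[\textup{(I)}] $\dim\pi_H(H_n)=\dim R_{\le n}$ for all $n$.
\item[\textup{(II)}] If $\dim R(1)<\infty$, then $\dim R(n)<\infty$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) Lift a basis of each $R(i)$ to a set $B_i\subset H_i$. By Lemma \ref{layers} and induction, the products $bg$ with $b\in B_0\cup\dots\cup B_n$ and $g\in G$ form a basis of $H_n$. Hence $H=\bigoplus_b bH_0$ and $HH_0^+=\bigoplus_b bH_0^+$, where $b$ runs over $\bigcup_iB_i$. So the $\pi_H(b)$ are linearly independent, and those with $b\in B_0\cup\dots\cup B_n$ span $\pi_H(H_n)$.

(II) Let $n\ge2$, and let $\delta$ be the component of bidegree $(1,n-1)$ of the comultiplication on $H_n/H_{n-1}$. It is induced by the map $H_n\to(H/H_0)\otimes(H/H_{n-2})$ given by $\Delta$. This map has kernel $H_{n-1}$ by \eqref{wedge}, so $\delta$ is injective. With $\lambda=(\psi\otimes\id)\Delta$, coassociativity in $\gr H$ gives
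\[(\id\otimes\rho)\Delta=(\Delta\otimes\id)\rho,\qquad(\rho\otimes\id)\Delta=(\id\otimes\lambda)\Delta.\]
Let $a_1,\dots,a_t$ be a basis of $R(1)$, and let $x\in R(n)$. By Lemma \ref{layers} we can write, uniquely,
\[\delta(x)=\sum_{j,g}a_jg\otimes y_{j,g}.\]
The first identity shows that $y_{j,g}\in R(n-1)$, and the second that $\lambda(y_{j,g})=g\otimes y_{j,g}$. Thus $y_j=\sum_gy_{j,g}$ determines every $y_{j,g}$. It follows that $x\mapsto(y_1,\dots,y_t)$ embeds $R(n)$ in $R(n-1)^{\oplus t}$, and we conclude by induction.
\end{proof}

We can now prove Zhuang's theorem in its complete form.

\begin{theorem}\label{main}
Suppose that $\dim R(1)<\infty$, and put
\[\gamma=\varlimsup_{n\to\infty}\log_n\dim R_{\le n}=\varlimsup_{n\to\infty}\log_n\dim\pi_H(H_n).\]
Then
\begin{equation}\label{chain}
\GK R+\GK kG=\GK\gr H\le\GK H\le\gamma+\GK kG.
\end{equation}
If $R$ is finitely generated, then the hypothesis on $R(1)$ holds and all four terms are equal.
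\end{theorem}

\begin{proof}
By Lemma \ref{aux}, each $R_{\le m}$ is finite-dimensional and the two expressions for $\gamma$ agree.

Let $W=R_{\le d}$, let $S\subset G$ be symmetric, and put $WS=\sum_{g\in S}Wg$. By Lemma \ref{layers}, $gW=Wg$ for all $g\in G$, so $(WS)^n=\bigoplus_{g\in S^n}W^ng$. Therefore
\begin{equation}\label{product}
\dim(WS)^n=\dim W^n\cdot|S^n|.
\end{equation}
It follows that
\[\varlimsup\log_n\dim(WS)^n=\varlimsup\log_n\dim W^n+\varlimsup\log_n|S^n|.\]
Indeed, if the last term is infinite then so are both sides, and if it is finite then it is a limit by Theorem \ref{gromov}. The spaces $W$ and $WS$ are cofinal among the finite-dimensional subspaces of $R$ and $\gr H$, respectively. Taking the supremum over $d$ and $S$ gives the equality in \eqref{chain}.

The middle inequality is \eqref{easy}. For the last one, take any finite-dimensional subspace of $H$ and enlarge it to a finite-dimensional right coideal $V\ni1$. Choose $N\ge1$ and a symmetric $S$ as in Proposition \ref{key}. Since $\log(nN)/\log n\to1$, that proposition gives
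\[\varlimsup\log_n\dim V^n\le\varlimsup\log_n\dim R_{\le nN}+\varlimsup\log_n|S^n|\le\gamma+\GK kG.\]

Finally, suppose that $R$ is generated by finitely many homogeneous elements, of degrees between $1$ and $d$. Every element of $R_{\le m}$ is a linear combination of products of at most $m$ generators. Hence each $R_{\le m}$ is finite-dimensional, and
\begin{equation}\label{generated}
R_{\le m}\subset W^m\qquad\text{for }W=R_{\le d}.
\end{equation}
So $\gamma\le\GK R$, and the last term of \eqref{chain} is at most the first.
\end{proof}

\begin{remark}\label{growth}
Theorem \ref{gromov} is needed only to split $\GK\gr H$ as a sum. Suppose that $R$ is finitely generated, and keep $V,N,S$ and $W$ as at the end of the proof. Formula \eqref{product} holds with $W^N$ in place of $W$, for the same reason. So Proposition \ref{key} and \eqref{generated} give
\[\dim V^n\le\dim W^{nN}\cdot|S^n|=\dim(W^NS)^n\qquad\text{for all }n.\]
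The opposite comparison was made in Section \ref{pre}. Thus every growth function $n\mapsto\dim V^n$ of $H$ is bounded by one of $\gr H$, and conversely. This proves $\GK H=\GK\gr H$ without any group theory, and it compares the two algebras even when their GK-dimension is infinite.
\end{remark}

\begin{remark}
The proof of Proposition \ref{key} also shows that $G$ is finitely generated whenever $H$ is, which is deduced from Takeuchi's construction in \cite[Section 3]{Z2}. Choose $V\ni1$ so that it generates $H$. Each $g\in G$ spans a simple subcomodule of some $V^n$, and so $g\in S^n$.
\end{remark}

\section{Hopf algebras whose coradical is a Hopf subalgebra}\label{last}

We end by noting that the count does not require the simple comodules to be one-dimensional. Let $H$ be a Hopf algebra whose coradical $H_0$ is a Hopf subalgebra. The definitions of $\gr H$, $\rho$ and $R$ in Section \ref{pre} still make sense, and \eqref{easy} still holds.

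\begin{proposition}\label{chevalley}
If $R$ is finitely generated, then $\GK H=\GK\gr H$.
\end{proposition}

\begin{proof}
Under $\rho$ and right multiplication, $H_i/H_{i-1}$ is a Hopf module over $H_0$. By the fundamental theorem of Hopf modules \cite[1.9.4]{Mo}, multiplication identifies $R(i)\otimes H_0$ with $H_i/H_{i-1}$, and $\id\otimes\Delta$ with $\rho$.

Let $V\subset H_N$ be a finite-dimensional right coideal containing $1$. Choose a finite-dimensional subcoalgebra $D\subset H_0$ containing $1$ such that all composition factors of $V$ are $D$-comodules. Then $V^{\otimes n}$ has a filtration whose factors are $D^n$-comodules. So all composition factors of its quotient $U=V^n$ are $D^n$-comodules.

The layer $M=(U\cap H_i)/(U\cap H_{i-1})$ is a comodule over the cosemisimple coalgebra $H_0$. It is therefore semisimple, and hence is itself a $D^n$-comodule. Applying $\id\otimes\epsilon\otimes\id$ to the inclusion $(\id\otimes\Delta)(M)\subset R(i)\otimes H_0\otimes D^n$ gives $M\subset R(i)D^n$. With $W$ as in \eqref{generated}, we obtain
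\[\gr(V^n)\subset R_{\le nN}D^n\subset(W+D)^{n(N+1)}.\]
Thus $\GK H\le\GK\gr H$, and \eqref{easy} gives the reverse inequality.
\end{proof}

\end{document}
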